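# On Counting and Sampling General Factors of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph with a list of allowed degrees at every vertex, a general factor is a set of edges that gives every vertex an allowed degree. Cornuéjols showed that a factor can be found in polynomial time whenever no list skips two consecutive values.

We show that this tractability does not extend to approximate counting. It is NP-hard to approximate the number of factors within $2^{cn}$, even in bipartite graphs of maximum degree three with lists $\{1\}$ and $\{0,2,3\}$, where a maximum-weight factor is easy to find. Hardness persists when $\{0,2,3\}$ is replaced by any list other than an interval or a parity interval, or by any Boolean relation whose parity lift is not a delta-matroid. In the other direction, we reduce interval lists to counting perfect matchings. Together these results give a dichotomy for graphs of maximum degree at most five.

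## 1 Introduction

Let $G=(V,E)$ be a graph in which every vertex $v$ carries a *list* $B_v$ of nonnegative integers. A set $F\subseteq E$ is a *(general) factor* if its degree $d_F(v)$ lies in $B_v$ for every $v$. We classify lists by the differences between their successive elements:

- **Interval:** every difference is $1$.
- **Parity interval:** every difference is $2$.
- **Long gap:** some difference is at least $3$.

Lovász [Lov72] introduced general factors and showed that long gaps make it hard to decide whether one exists. Cornuéjols [Cor88] gave a polynomial-time algorithm for all instances without long gaps. The list $T=\{0,2,3\}$ is the simplest one covered by his theorem that is neither an interval nor a parity interval, up to the reflection $k\mapsto 3-k$. For graphs of maximum degree three, even a maximum-weight factor can be found in strongly polynomial time [SZ23].

Several central results in approximate counting concern special cases of this problem.

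**Fact 1.1.** There is a fully polynomial randomized approximation scheme (FPRAS) for the number of factors in each of the following cases.

- All lists are $\{0,1\}$, which gives matchings [JS89].
- All lists are $\{1\}$ and $G$ is bipartite, which gives the permanent [JSV04].
- All lists are intervals containing $0$ and the degrees are bounded [CG24]. See also [HLZ16, CCZ26].
- All lists are intervals and $G$ is bipartite. Here the factors of each size are the common bases of two matroids [CL26, Ope26a].

Write #PM for the problem of counting perfect matchings in arbitrary graphs. An FPRAS for #PM has also been announced recently [Ope26b], though none of our proofs depends on it. Counting has thus been catching up with optimization throughout matching theory, which leads to the following question.

**Question 1.2.** Does counting general factors admit an FPRAS, or at least a reduction to #PM, when no list has a long gap?

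This is the symmetric part of a case left open in the classification of Boolean counting problems in which every variable occurs at most twice [DGJR12, McQ12]. McQuillan [McQ12] showed that, when variable weights are allowed, the dividing line involves delta-matroids. For nontrivial languages of delta-matroids his lower bound is only #PM-hardness. To the best of our knowledge, NP-hardness of approximation was not known for any such language.

### 1.1 Background

**Edge constraints.** Let $R\subseteq\{0,1\}^d$ be a nonempty relation, which we also view as a family of subsets of $[d]$. An instance of $\#\mathrm{Edge}(R)$ is a graph with two kinds of vertices. A vertex of the first kind has list $\{1\}$. A vertex of the second kind has $d$ ordered edges and requires their indicator vector to lie in $R$. The task is to count the edge sets that satisfy every vertex.

A *minor* of $R$ is obtained by fixing some coordinates and negating others. We also write $T$ for the relation $\{x\in\{0,1\}^3:|x|\in\{0,2,3\}\}$.

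**Delta-matroids.** The relation $R$ is a *delta-matroid* if for all $X,Y\in R$ and $e\in X\triangle Y$ there is $f\in X\triangle Y$, possibly $f=e$, with $X\triangle\{e,f\}\in R$. Nonempty minors of delta-matroids are delta-matroids. Lists without long gaps define delta-matroids.

The *parity lift* $\widehat R$ is obtained by adding a new element $0$ to every member of $R$ of odd size. The relation $T$ is a delta-matroid, but $\widehat T$ is not.

**Hardness by amplification.** Abdolazimi, Lindberg and Oveis Gharan [ALO23] proved that it is hard to approximately count the non-broken bases of a matroid that contain a given set. Their reduction starts from independent sets and has three parts.

1. Each vertex receives a bundle of $\ell$ parallel paths, so selecting it multiplies the count by $\ell$.
2. Each edge supplies a local obstruction, in their case a broken circuit, to selecting both of its ends.
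3. All other choices are bounded crudely, and the bundles outweigh them when $\ell$ is large.

Amplification of this general kind goes back at least to [JVV86].

We follow this scheme, but it meets an obstacle. For non-broken bases the maximum-weight problem is already NP-hard [ALO23]. The same is true of the weighted vertex models in the hardness results of [CLL19]. For our lists it is easy, so bundles alone, which only simulate weights, cannot suffice. A selected vertex has to be seen by three edge constraints at once, and the exchange axiom always offers intermediate states in which only one or two of them see it.

We make these intermediate states rare by means of a first-order phase transition. Gadgets tuned to phase coexistence were used earlier by Sly [Sly10] and, in a mean-field form closer to ours, by Goldberg and Jerrum [GJ12]. Guo and Jerrum [GJ26] recently gave a different separation of counting from linear optimization, for $0/1$-polytopes.

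### 1.2 Our results

Our main result answers Question 1.2 in the negative, unless the relevant approximation problems are all NP-hard or NP = RP.

**Theorem 1.3.** There is $c>0$ such that it is NP-hard to approximate, within a factor $2^{cn}$, the number of factors of an $n$-vertex bipartite graph of maximum degree three in which every list is $\{1\}$ or $\{0,2,3\}$. Unless NP = RP, no polynomial-time algorithm samples a factor of such a graph within total variation distance $1/2$ of uniform.

The ratio is optimal up to the value of $c$. Indeed, there are at most $2^{3n/2}$ factors, and we can decide whether there is one. The theorem extends to constraints that are not symmetric.

**Theorem 1.4.** Let $R$ be a nonempty Boolean relation whose parity lift is not a delta-matroid. For some $c>0$ depending on $R$, it is NP-hard to approximate $\#\mathrm{Edge}(R)$ on $n$-vertex instances within $2^{cn}$.

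On the positive side, intervals are no harder than perfect matchings, with no restriction on the graph or its degrees. Equivalence below is under approximation-preserving reductions [DGGJ04].

**Theorem 1.5.** Counting factors is equivalent to #PM when each list is an interval, a parity interval with two elements, or the set of all possible degrees of one parity.

Long intervals fail the windability condition that matching gadgets satisfy [McQ13, HLZ16]. Our reduction instead runs a Markov chain on degree vectors. Combining the two directions gives the following classification.

**Theorem 1.6.** Fix $\Delta\ge3$ and a family $\mathcal B$ of subsets of $\{0,\dots,\Delta\}$ that contains $\{1\}$. Consider counting factors in graphs of maximum degree at most $\Delta$ with lists from $\mathcal B$.

1. If some member of $\mathcal B$ is neither an interval nor a parity interval, then approximation within $2^{cn}$ is NP-hard for some $c>0$.
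2. Otherwise, if $\Delta\le5$, the problem is equivalent to #PM.

For $\Delta\ge6$ we do not obtain a full dichotomy. The only lists left undecided are parity intervals that have at least three elements and omit a possible degree of their parity, such as $\{0,2,4\}$ at a vertex of degree six. We also make no general claim about relations whose parity lift is a delta-matroid.

## 2 Preliminaries

In intermediate constructions we allow parallel edges, loops, and positive rational edge weights. A loop adds two to the degree. The weight of a factor is the product of its edge weights, and $Z$ denotes the total weight of all factors. A vertex with list $\{1\}$ is called a *unit vertex*.

**Fact 2.1.** Each of the following substitutions multiplies $Z$ by a known constant. A random factor of the new instance, drawn in proportion to its weight, determines such a random factor of the old one.

- (a) An edge $uv$ of weight $a/b$ can be replaced by a path $u,p_1,p_2,p_3,p_4,v$ through unit vertices, in which $p_1p_2$ is a bundle of $b$ parallel edges and $p_2p_3$ is a bundle of $a$ parallel edges.
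- (b) An unweighted edge can be subdivided twice by unit vertices. This removes loops and parallel edges.
- (c) A unit vertex of degree $r>3$ can be replaced by a path $p,q,p'$ of unit vertices, with two of its edges moved to $p$ and the rest to $p'$. Repeating this brings all unit vertices to degree at most three.

*Proof.* In (a), either both end edges are used, with $a$ completions, or neither is, with $b$ completions. Substitutions (b) and (c) are bijections. ∎

Unit vertices also realize minors. An edge is fixed to $1$ by ending it at a pendant unit vertex. It is negated by subdividing it once with a unit vertex. It is fixed to $0$ by doing both.

A *gadget* is an instance with some dangling edges, each having only one endpoint. Its *signature* assigns to a set $S$ of dangling edges the total weight of the factors that use exactly $S$ among the dangling edges. When this depends only on $|S|$, we write it as $g_{|S|}$.

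We use two known hardness results. Let $\alpha(H)$ be the size of a largest independent set of $H$.

**Theorem 2.2 ([AK00, CC06]).** There is $\gamma>0$ such that, given a cubic graph $H$ on $s$ vertices and an integer $k$, it is NP-hard to distinguish $\alpha(H)\ge k$ from $\alpha(H)\le k-\gamma s$.

**Theorem 2.3 ([Fed01]; see also [KKR18]).** Let $\Gamma$ be a finite set of Boolean relations containing both unary constants and a relation that is not a delta-matroid. If satisfiability over $\Gamma$ is NP-hard, then it remains NP-hard when every variable occurs exactly twice.

Finally, we recall the moments of a Gaussian.

**Fact 2.4.** If $\xi$ is a centered Gaussian of variance $\omega$, then $\mathbb E[\xi^k]$ is the total weight of the perfect matchings of $K_k$ with edge weight $\omega$. Both equal $(k-1)!!\,\omega^{k/2}$ for even $k$ and $0$ for odd $k$.

## 3 Results

We first build the gadget that plays the role of a vertex bundle. It is worth about $\ell$ when all three dangling edges are used, and at most $1$ otherwise.

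**Lemma 3.1.** For every $\ell\ge1$ there is a weighted gadget with three dangling edges, made of unit vertices and degree-three vertices with list $T$, whose signature satisfies
$$g_0>0,\qquad g_1,g_2\le g_0,\qquad \ell g_0\le g_3\le2\ell g_0 .$$

*Proof.* Let $M$ be an even integer and $w>0$ a rational number, both chosen later. Take a clique on $3M+3$ unit vertices $p_h$, with edge weight $w/M$. Join each $p_h$ to a new unit vertex $q_h$, and give $q_h$ one further edge, called its *outer edge*. Attach $3M$ of the outer edges, three at a time, to $M$ vertices with list $T$. Leave the last three dangling.

The outer edge at $q_h$ is used exactly when $q_hp_h$ is not. This happens exactly when $p_h$ has to be matched inside the clique. So a set of $k$ outer edges extends into the clique with total weight $\mathbb E[\xi^k]$, where $\xi$ is a centered Gaussian of variance $w/M$.

The choices at a vertex with list $T$ have generating polynomial
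$$P(x)=1+3x^2+x^3 .$$
Hence the signature of the gadget is
$$a_j=\mathbb E\big[\xi^jP(\xi)^M\big],\qquad j=0,1,2,3 .$$
The factor with no outer edge shows that $a_0\ge1$. Put $m_j=a_j/a_0$. Since $M$ is even, the $m_j$ are the moments of a probability measure on $\mathbb R$. In particular $m_1^2\le m_2$.

The cubic term of $P$ causes $\ln P(x)/x^2$ to be maximized away from $0$. As $w$ grows, this measure therefore acquires a second mode, far from $0$, while the mode at $0$ is still narrow. The next claim is the quantitative form that we need.

**Claim 3.2.** Let $w_0=1/6.04$ and $C=302^{3/2}$. For all sufficiently large even $M$:

1. $m_3\ge(m_2-C/M)/400$ for every $w\in(0,w_0]$;
2. $m_2\ge10^{-5}$ when $w=w_0$.

To prove the claim, let $J=[1/100,1]$ and
$$A=\mathbb E\big[\xi^2P(\xi)^M\,\mathbf 1\{\xi\in J\}\big].$$
If $|x|\le1/100$, then $|P(x)|\le1+3.01x^2$. If $|x|\ge1$, then $|P(x)|\le1+3x^2+\frac92x^4\le e^{3x^2}$. So $|P(x)|\le e^{3.01x^2}$ whenever $|x|\notin J$.

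For $w\le w_0$ we have $1-6.02w\ge1/302$, and therefore
$$\mathbb E\big[e^{3.01M\xi^2}\big]=(1-6.02w)^{-1/2}\le C,\qquad
\mathbb E\big[\xi^2e^{3.01M\xi^2}\big]=\frac wM(1-6.02w)^{-3/2}\le\frac CM .$$
Also, $|P(-x)|\le P(x)$ for $x>0$, and $\xi$ is symmetric. It follows that
$$A\le a_2\le\frac CM+2A,\qquad a_0\le C+2\cdot10^4A. \tag{1}$$

On the compact set $J$ the ratio $|P(-x)|/P(x)$ is bounded away from $1$. So for large $M$ we have $P(-x)^M\le\frac12P(x)^M$ on $J$. The integrand below is nonnegative, and restricting it to $J$ gives
$$a_3=\mathbb E\big[\xi^3\big(P(\xi)^M-P(-\xi)^M\big)\mathbf 1\{\xi>0\}\big]\ge\frac A{200}.$$
By (1), $a_3\ge(a_2-C/M)/400$. Dividing by $a_0\ge1$ proves the first part.

For the second part, let $w=w_0$. The density of $\xi$ is then $\sqrt{3.02M/\pi}\,e^{-3.02Mx^2}$. Moreover,
$$\ln P(1/10)\ge0.031-0.031^2/2>3.02/100 .$$
So $\ln P(x)-3.02x^2$ is bounded below by a positive constant on a neighborhood of $1/10$, and $A\to\infty$ as $M\to\infty$. By (1), $m_2\ge A/(C+2\cdot10^4A)\ge10^{-5}$ for large $M$. This proves the claim.

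We now choose the parameters. Fix $0<\varepsilon\le10^{-5}/2$ with
$$2(1600\ell)^{2/3}\varepsilon^{1/3}\le1,$$
and fix an even $M\ge2C/\varepsilon$ for which the claim holds. As a function of $w$, the ratio $m_2$ is continuous. It tends to $0$ as $w\to0$, and it is at least $2\varepsilon$ at $w_0$. So there is a rational $w\in(0,w_0)$ with $\varepsilon<m_2<2\varepsilon$. For this $w$ the claim gives $m_3\ge\varepsilon/800$.

Give each dangling edge a rational weight $t$ with $\ell\le t^3m_3\le2\ell$. The signature becomes $g_j=t^ja_j$. Since $t^3\le1600\ell/\varepsilon$,
$$\frac{g_2}{g_0}=t^2m_2\le2\varepsilon\Big(\frac{1600\ell}{\varepsilon}\Big)^{2/3}\le1,\qquad
\frac{g_1}{g_0}=tm_1\le\sqrt{t^2m_2}\le1 .$$
Finally, $g_3/g_0=t^3m_3\in[\ell,2\ell]$. ∎

With this gadget, the reduction follows the three parts of [ALO23].

*Proof of Theorem 1.3.* Let $(H,k)$ be an instance of the problem in Theorem 2.2, where $H$ has $s$ vertices. Fix an integer $\ell$ with $\ell^\gamma\ge184$, and fix the gadget of Lemma 3.1 for this $\ell$. The gadget does not depend on $H$.

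Take one copy of the gadget for each vertex $v$ of $H$, and associate its three dangling edges with the three edges at $v$. For each edge $e=uv$ of $H$, add a unit vertex $r_e$ and attach to it the corresponding dangling edges of $u$ and $v$. Join $r_e$ to a new vertex with list $T$ that carries one loop.

At most one of the two dangling edges at $r_e$ can be used. If neither is, the third edge at $r_e$ is used and forces the loop, so there is one completion. If exactly one is used, the loop is optional, so there are two completions.

Let $\sigma$ range over all ways of assigning each edge of $H$ to at most one of its endpoints. Let $j_v(\sigma)$ be the number of edges assigned to $v$, and let $|\sigma|$ be the number of assigned edges. Then
$$\frac Z{g_0^s}=\sum_\sigma2^{|\sigma|}\prod_v\frac{g_{j_v(\sigma)}}{g_0}. \tag{2}$$
Call $v$ *selected* if $j_v(\sigma)=3$. No edge is assigned to both of its ends, so the selected vertices form an independent set of $H$.

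**Claim 3.3.** We have $Z\ge g_0^s\,\ell^{\alpha(H)}$. For every $b$, the factors with at most $b$ selected vertices have total weight at most $g_0^s\,23^s\ell^b$.

For the first statement, take a maximum independent set. Assign each edge that meets it to its endpoint in the set, and leave the other edges unassigned. This term of (2) is at least $\ell^{\alpha(H)}$.

For the second statement, the product in (2) is at most $2^s\ell^b$ by Lemma 3.1. Also $\sum_\sigma2^{|\sigma|}=5^{3s/2}$, and $2\cdot5^{3/2}<23$. This proves the claim.

If $\alpha(H)\ge k$, then $Z\ge g_0^s\ell^k$. If $\alpha(H)\le k-\gamma s$, then
$$Z\le g_0^s\,23^s\ell^{k-\gamma s}\le8^{-s}g_0^s\ell^k .$$
So an approximation of $Z$ within a factor $2^s$ distinguishes the two cases.

Now apply the substitutions (a), (b) and (c) of Fact 2.1, in that order. The result is an unweighted simple graph of maximum degree three with $O(s)$ vertices, in which every vertex with list $T$ has degree exactly three. Last, subdivide every edge once by a vertex with list $T$. Such a vertex forces its two edges to agree, so the count is unchanged, and the graph becomes bipartite. It has $n\le Ks$ vertices for an absolute constant $K$. This proves the first assertion with $c=1/K$.

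For the second assertion, suppose that $\alpha(H)\ge k$. By Claim 3.3 and Fact 2.1, a uniform factor has at most $k-\gamma s$ selected vertices with probability at most $8^{-s}$. A sampler with error $1/2$ therefore finds an independent set of size greater than $k-\gamma s$ with probability at least $1/3$. In the other case no such set exists. Hence NP = RP. ∎

We next pass from $T$ to other relations.

**Lemma 3.4.** Suppose that $R$ is not a delta-matroid, or that $R$ has $T$ as a minor. Then for some $c>0$ it is NP-hard to approximate $\#\mathrm{Edge}(R)$ within $2^{cn}$, even when all unit vertices have degree at most three.

*Proof.* In the first case, apply Theorem 2.3 to the language consisting of $R$, the two constants, and the one-in-three relation. Unit vertices realize the last three, and one-in-three satisfiability is NP-hard. So it is NP-hard even to decide whether the count is zero.

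In the second case, take the instances from the proof of Theorem 1.3 before the last subdivision. Replace every vertex with list $T$ by a copy of $R$ with the appropriate edges fixed or negated. The count is unchanged, and the size grows by a constant factor. ∎

*Proof of Theorem 1.4.* By Lemma 3.4, it suffices to show that if $R$ is a delta-matroid with no minor $T$, then $\widehat R$ is a delta-matroid.

**Claim 3.5.** If $X,Y\in R$ and $|X\triangle Y|$ is odd, then $X\triangle\{f\}\in R$ for some $f\in X\triangle Y$.

Suppose not, and negate coordinates so that $X=\emptyset$. Replace $Y$ by a minimal subset of $Y$ that belongs to $R$ and has odd size. Then $|Y|\ge3$, and every member of $R$ properly contained in $Y$ has even size.

Let $W\in R$ be maximal subject to $W\subseteq Y$ and $|Y\setminus W|\ge3$. An exchange from $W$ towards $Y$ gives a member $W\cup\{e,f\}$ of $R$ that is properly contained in $Y$. Its size is even, so $e\ne f$. Since $|Y\setminus W|$ is odd, maximality of $W$ forces $|Y\setminus W|=3$.

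Fix the coordinates outside $Y\setminus W$ to agree with $W$. The resulting ternary delta-matroid contains $000$ and $111$, and it contains no vector of weight one. Exchanging from $111$ towards $000$ at each coordinate in turn shows that it contains all three vectors of weight two. It is therefore $T$, a contradiction. This proves the claim.

Now take $X,Y\in R$, with lifts $\widehat X,\widehat Y$, and let $e\in\widehat X\triangle\widehat Y$. If $e=0$, then $|X\triangle Y|$ is odd, and the claim gives $\widehat X\triangle\{0,f\}\in\widehat R$.

If $e\neq0$, apply the exchange axiom in $R$. If it gives $f\ne e$, we are done. Otherwise $X\triangle\{e\}\in R$, and there are two cases.

- If $|X\triangle Y|$ is odd, then $0\in\widehat X\triangle\widehat Y$ and $\widehat X\triangle\{e,0\}\in\widehat R$.
- If $|X\triangle Y|$ is even, apply the claim to $X\triangle\{e\}$ and $Y$. It gives $f\in(X\triangle Y)\setminus\{e\}$ with $X\triangle\{e,f\}\in R$.

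So the exchange axiom holds in $\widehat R$. ∎

Theorem 1.5 is proved in the appendix. Assuming it, we complete the classification.

*Proof of Theorem 1.6.* Suppose that $B\in\mathcal B$ is neither an interval nor a parity interval. Then $B$ has a run of successive elements of one of the forms
$$k,\ k+r\ \ (r\ge3),\qquad\quad k,\ k+2,\ k+3,\qquad\quad k,\ k+1,\ k+3 .$$
Let $d\le\Delta$ be the last element of this run, and let $R=\{x\in\{0,1\}^d:|x|\in B\}$. Fix $k$ coordinates to $1$.

In the first case we obtain $\{0^r,1^r\}$, which is not a delta-matroid. In the second case we obtain $T$, and in the third case we obtain $T$ with all coordinates negated. Lemma 3.4 gives part 1.

For part 2, a vertex of degree at most five has at most three possible degrees of each parity. So a parity interval, restricted to the possible degrees, either has at most two elements or contains every degree of its parity. Theorem 1.5 then reduces the problem to #PM. The reverse reduction is Fact 2.1(c). ∎

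## A Proof of Theorem 1.5

The problem contains #PM, so only the reduction to #PM needs proof. We first remove the parity lists.

Suppose that a vertex $v$ of degree $r\ge4$ allows all degrees of one parity. Replace it by a path $v_1,\dots,v_r$, and move its $i$-th edge to $v_i$. Require even degree at $v_1,\dots,v_{r-1}$ and the original parity at $v_r$. The original edges determine the path edges, so the count is unchanged. Each new list can be taken to be $\{0,2\}$ or $\{1,3\}$.

Next, replace each list $\{a,a+2\}$ by $\{a+2\}$ and add a loop at its vertex. This also preserves the count. By Fact 2.1(b), we may now assume that the graph is simple and that all lists are intervals.

We will sample the degree vector of a uniform factor, using the oracle for #PM to evaluate weights. This follows the use of a walk on monomer sets in [AASV21]. The coupling below adapts one of Chen and Gu [CG24] to intervals with lower bounds. The passage from couplings to a spectral gap is in the manner of [FM92, JS02].

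Intervals are allowed to contain negative integers, and $\mathbf 1_v$ denotes the unit vector at $v$.

**Lemma A.1.** Let $\Phi$ be an instance with interval lists, and let $\Phi'$ be obtained from it by replacing $B_v$ with $B_v+1$. If both have factors, then there is a coupling $(F,F')$ of their uniform factors such that
$$\|d_{F'}-d_F-\mathbf 1_v\|_1\le1 .$$

*Proof.* We use induction on the number of edges. If $v$ is isolated, the two instances have the same factors, and we take $F'=F$.

Otherwise let $N_k$ count the edge sets that have degree $k$ at $v$ and satisfy all the other lists. Write $B_v=[a,b]$. The law of $d_F(v)$ is proportional to $N_k$ on $[a,b]$, and that of $d_{F'}(v)$ is proportional to $N_k$ on $[a+1,b+1]$. Deleting the lowest value and adding a new highest value cannot decrease the mean. So $\mathbb E\,d_{F'}(v)\ge\mathbb E\,d_F(v)$, and some edge $e=vu$ satisfies
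$$\Pr[e\in F']\ge\Pr[e\in F].$$
Couple the two indicators of $e$ so that $e\in F$ implies $e\in F'$. Then delete $e$ and adjust the lists at its ends.

If the indicators agree, the remaining instances still differ by an upward shift at $v$, and induction applies.

Otherwise $e\in F'\setminus F$. The remaining instances now agree at $v$, and the instance for $F$ is obtained from the instance for $F'-e$ by an upward shift at $u$. Induction gives $\|d_F-d_{F'-e}-\mathbf 1_u\|_1\le1$. Since $d_{F'}=d_{F'-e}+\mathbf 1_u+\mathbf 1_v$, this is the required bound. ∎

The sequence $N_k$ need not be unimodal, because one parity may be much rarer than the other. However, it has no valley of width two.

**Lemma A.2.** With $N_k$ as above, if $i<t$ and $t+1<j$, then $N_t+N_{t+1}\ge\min(N_i,N_j)$.

*Proof.* Put $Q=N_t+N_{t+1}$, and suppose that $N_i,N_j>Q$. Let
$$L=\sum_{k=i}^{t-1}N_k,\qquad U=\sum_{k=t+2}^{j}N_k .$$
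Apply Lemma A.1 with the list $[i,j-1]$ at $v$. The coupling satisfies $d_{F'}(v)\le d_F(v)+2$, so
$$\Pr[d_F(v)\le t-1]\le\Pr[d_{F'}(v)\le t+1].$$
But
$$\Pr[d_F(v)\le t-1]=\frac L{L+Q+U-N_j}>\frac L{L+U},$$
while
$$\Pr[d_{F'}(v)\le t+1]=\frac{L-N_i+Q}{L-N_i+Q+U}<\frac L{L+U}.$$
This is a contradiction. ∎

Number the vertices $1,\dots,n$, and let $D\ge1$ bound their degrees. Let $\pi$ be the law of the degree vector of a uniform factor. Write $x\sim y$ if $x$ and $y$ are distinct vectors in the support of $\pi$ with $\|x-y\|_1\le4$.

**Lemma A.3.** For every real function $\phi$ on the support of $\pi$,
$$\operatorname{Var}_\pi(\phi)\le2D^2\sum_{\{x,y\}:\,x\sim y}\min\big(\pi(x),\pi(y)\big)\big(\phi(x)-\phi(y)\big)^2 .$$

*Proof.* Fix a vertex $v$ and an assignment $\rho$ to $x_1,\dots,x_{v-1}$ of positive probability. Conditioning on $\rho$ replaces the corresponding lists by singletons, so Lemmas A.1 and A.2 apply to the conditioned instance. Put
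$$p_k=\Pr[x_v=k\mid\rho],\qquad \phi_k=\mathbb E[\phi\mid\rho,\ x_v=k].$$
All indices in the sums below are restricted to those with $p_k>0$. By the law of total variance,
$$\operatorname{Var}_\pi(\phi)=\sum_{v,\rho}\pi(\rho)\sum_{i<j}p_ip_j(\phi_i-\phi_j)^2. \tag{3}$$
Define
$$\mathcal E_{v,\rho}=\sum_{k<k'\le k+2}\min(p_k,p_{k'})(\phi_k-\phi_{k'})^2 .$$

Fix $i<j$, and let $\theta=\min(p_i,p_j)$. By Lemma A.2, the indices $k\in[i,j]$ with $p_k\ge\theta/2$ form a path from $i$ to $j$ with steps of length one or two. The path has at most $D$ steps, so Cauchy–Schwarz gives
$$(\phi_i-\phi_j)^2\le\frac{2D}{\theta}\,\mathcal E_{v,\rho}.$$
Also $\sum_{i<j}\max(p_i,p_j)\le D$. So the inner sum in (3) is at most $2D^2\mathcal E_{v,\rho}$.

For $k<k'\le k+2$, there is a coupling $\kappa$ of $\pi(\cdot\mid\rho,x_v=k)$ and $\pi(\cdot\mid\rho,x_v=k')$ that is supported on pairs $x\sim y$. There are three cases.

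- If $k'=k+1$, apply Lemma A.1 with the list $\{k\}$.
- If $k'=k+2$ and $p_{k+1}>0$, compose two such couplings.
- If $k'=k+2$ and $p_{k+1}=0$, apply Lemma A.1 with the list $\{k,k+1\}$.

By Jensen's inequality,
$$(\phi_k-\phi_{k'})^2\le\sum_{x,y}\kappa(x,y)\big(\phi(x)-\phi(y)\big)^2 .$$
The marginals of $\kappa$ give
$$\pi(\rho)\min(p_k,p_{k'})\,\kappa(x,y)\le\min\big(\pi(x),\pi(y)\big).$$
Finally, a pair $\{x,y\}$ determines $v,\rho,k,k'$, because $v$ is the first coordinate in which $x$ and $y$ differ. Each pair is thus used at most once, and summing proves the lemma. ∎

We now describe the reduction. Let $N(x)$ be the number of edge sets with degree vector $x$. It is computed from one instance of #PM by Tutte's construction [Tut54]:

1. Replace each vertex $v$ by one port for each incident edge.
2. Add $\deg(v)-x_v$ further vertices, joined to all ports of $v$.
3. Join the two ports of every edge.

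The resulting graph has $N(x)\prod_v(\deg(v)-x_v)!$ perfect matchings.

Use [Cor88] to find a factor, and output $0$ if there is none. Start the following chain at the degree vector of this factor. From $x$, propose a uniformly random integer vector $y$ with $\|y-x\|_1\le4$. Reject $y$ if it violates a list or if $y_v\notin[0,\deg(v)]$ for some $v$. Otherwise accept it with probability $\frac12\min(1,N(y)/N(x))$.

This chain is lazy and reversible with respect to $\pi$. There are at most $(2n+1)^4$ proposals, so by Lemma A.3 the spectral gap is at least
$$\frac1{4D^2(2n+1)^4}.$$
Every state has probability at least $2^{-|E|}$. Hence the chain is within total variation distance $\delta$ of $\pi$ after
$$\tau=O\big(D^2n^4(|E|+\log(1/\delta))\big)$$
steps. Replacing each value $N(\cdot)$ by an oracle estimate, with relative error and failure probability $\delta/\tau$, changes the output distribution by $O(\delta)$.

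To count, we fix the degrees one at a time, as in [JVV86]. At vertex $v$, use samples to find a degree whose conditional probability is at least $1/(2D+2)$. Estimate this probability within relative error $\epsilon/(4n)$, and then replace $B_v$ by that single degree. All lists remain intervals, so the sampler applies at every stage.

At the end a single vector $x$ remains, and the number of factors equals $N(x)$ divided by the product of the $n$ conditional probabilities. One more oracle call estimates $N(x)$. The whole procedure takes time polynomial in the size of the graph and in $1/\epsilon$. ∎
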